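\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\te}{\widetilde e}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\operatorname{c}}

\title[Coverings of non-compact groups]{On the structure of coverings of connected groups without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Covering mappings $p:X\to G$ from connected spaces onto topological groups are considered. For finite-sheeted $p$ we prove that the group structure lifts to $X$ whenever $G$ is \v Cech-complete (more generally, feathered and Baire) and any two points of $G$ lie in a continuum. The same holds for a class of groups which contains the connected pro-Lie groups and the connected locally path connected groups and is closed under arbitrary products. On the other hand, we disprove the conjecture of S.~A.~Bogatyi that the group structure lifts along every overlay. Counterexamples of each finite degree $k\ge2$ exist over a connected Polish abelian group and over a path connected metrizable abelian group. An infinite-sheeted counterexample exists over the product of a solenoid and a Banach--Lie group.
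\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the lifting of group structure along covering mappings onto groups that need be neither locally compact nor locally connected.

Let $p:X\to G$ be a covering mapping from a connected space onto a topological group. A \emph{covering group theorem} asserts that $X$ can be made a topological group in such a way that $p$ is a homomorphism. For locally path connected groups this is classical \cite{Po}. S.~A.~Grigorian and R.~N.~Gumerov \cite[Theorem 1]{GG} proved it for finite-sheeted coverings of compact connected groups, by approximating $p$ with coverings of Lie groups. They asked whether local compactness is enough. They also recorded the conjecture of S.~A.~Bogatyi that the theorem holds for every overlay, in the sense of R.~H.~Fox \cite{Fo}, from a connected space onto an arbitrary topological group.

K.~Eda and V.~Matijevi\'c \cite{EM1} proved the theorem for overlays onto compact groups, and showed that it fails for certain coverings of solenoids which are not overlays. J.~Dydak \cite{Dy} gave another proof of the positive result, and established the theorem for regular overlays which are overlaid by the translates of one neighborhood of the identity. The closest work to ours is \cite{EM2}. There Eda and Matijevi\'c prove the theorem for overlays onto locally compact groups, answering the question from \cite{GG}, and for coverings of locally compactly connected groups. A survey of the area is given in \cite{Gu}.

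We show that for finite-sheeted coverings no local compactness or local connectedness of any kind is needed. In the theorem of Grigorian and Gumerov the words ``compact connected'' may be replaced by ``\v Cech-complete and continuum-connected'' (Theorem 1). Every connected locally compact group has these two properties, and so does every path connected completely metrizable group. Theorem 1 also covers all metrizable continuum-connected Baire groups. It covers, further, a class that includes both classes of connected groups from \cite{EM2} and is closed under arbitrary products. For infinitely many sheets, we extend the overlay theorem of \cite{EM2} to pro-Lie groups (Theorem 2).

We then show that Bogatyi's conjecture is false, already for two-sheeted coverings of a connected Polish abelian group (Theorem 3). It also fails over the product of a compact group and a locally path connected group, although it holds over each factor (Theorem 4). We know of no earlier counterexample. These examples show that in Theorem 1 one can neither omit the Baire property, nor replace continuum-connectedness by connectedness, nor allow infinite-sheeted overlays.

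Our proofs do not approximate $p$. We multiply points of $X$ along continua, and then extend this partial multiplication by a category argument. The use of continua in place of paths comes from \cite{EM2}, and Lemma 2 is akin to a step in the proof of \cite[Theorem 6.4]{Dy}. The category argument belongs to the tradition of theorems on separate and joint continuity in groups \cite{Mo,Bo}. Its part concerning Cantor cubes is of a kind familiar from Namioka-type theorems (cf.\ \cite{De}).

There are four sections. Section 1 collects definitions and known facts. In Section 2 we obtain a sufficient condition for the lifting of multiplication. Section 3 contains the covering group theorems. Section 4, which concerns abelian groups, contains the counterexamples.

\section{Preliminaries}

All spaces are Hausdorff, all mappings are continuous, and all neighborhoods are open. The identity of a topological group $G$ is denoted by $e$.

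Let $p:X\to G$ be a covering mapping. A \emph{lift} of $F:Z\to G$ is a mapping $f:Z\to X$ with $p\circ f=F$. Two lifts of $F$ coincide on an open and closed set. Hence \emph{two lifts on a connected space that agree at one point are equal}. We refer to this as uniqueness of lifts.

An \emph{atlas} of $p$ is a cover of $G$ by evenly covered open sets $U_i$, together with a partition of each $p^{-1}(U_i)$ into slices. A point $g\in U_i\cap U_j$ determines a bijection $\tau_{ij}(g)$ from the slices over $U_i$ to the slices over $U_j$: two slices correspond if they contain the same point of $p^{-1}(g)$. The covering is an \emph{overlay} if, for some atlas, all functions $\tau_{ij}$ are constant. Equivalently, each slice over $U_i$ meets at most one slice over $U_j$. We call $p$ \emph{tame} if, for some atlas, all $\tau_{ij}$ are locally constant. Overlays, finite-sheeted coverings and coverings of locally connected spaces are tame.

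A finite-sheeted covering mapping $p$ has the following elementary properties.
\begin{itemize}
\item[(F1)] It is closed, and inverse images of compact sets are compact.
\item[(F2)] If $Q$ is a connected subset of the base, then $p^{-1}(Q)$ has finitely many components, and each is a covering space of $Q$. (For a relatively open and closed subset of $p^{-1}(Q)$, the number of its points over $g\in Q$ is locally constant in $g$.)
\item[(F3)] It takes nowhere dense sets to nowhere dense sets, and hence meager sets to meager sets.
\end{itemize}

A set is \emph{somewhere dense} if its closure has nonempty interior. By the Banach category theorem \cite[Chapter 16]{Ox}, every nonmeager set $B$ has a point all of whose neighborhoods meet $B$ in a nonmeager set.

A topological group is \emph{feathered} if it contains a nonempty compact set with a countable base of neighborhoods. Metrizable groups are feathered. \v Cech-complete groups, in particular locally compact and completely metrizable ones, are feathered and Baire. We shall use three structure theorems.
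\begin{itemize}
\item[(G1)] In a feathered group, each neighborhood of $e$ contains a compact subgroup with a countable base of neighborhoods in the group \cite[\S4.3]{AT}.
\item[(G2)] Each compact group is a continuous image of a cube $\{0,1\}^I$ (the Ivanovski\u\i--Kuz'minov theorem \cite[\S4.1]{AT}).
\item[(G3)] Each connected pro-Lie group, in particular each connected locally compact group, is homeomorphic to $K\times\R^I$ for some compact connected group $K$ and some set $I$ \cite[Chapter 12]{HM}.
\end{itemize}

A \emph{continuum} is a compact connected space, not necessarily metrizable. For a point $z$ of a space $N$, let $\cc(N,z)$ be the union of all continua in $N$ that contain $z$. These sets partition $N$. If there is only one of them, $N$ is \emph{continuum-connected}.

We say that a continuum $K\ni z$ is a \emph{core} of a space $Z$ at $z$ if $\cc(N,z)$ is somewhere dense in $Z$ for every neighborhood $N$ of $K$. There are three basic sources of cores.
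\begin{itemize}
\item[(C1)] If $G$ is locally compactly connected, then $\cc(N,e)$ contains a neighborhood of $e$ whenever $N$ is a neighborhood of $e$. So $\{e\}$ is a core. It is also a core if $G$ merely has a dense locally path connected subgroup.
\item[(C2)] If $K$ is a continuum, then $K\times\{v\}$ is a core of $K\times\R^I$ at each of its points, since each of its neighborhoods contains a neighborhood $K\times V$ with $V$ convex. By (G3), connected pro-Lie groups have cores.
\item[(C3)] If connected groups $G_j$ have cores $K_j$ at $e$, then $\prod K_j$ is a core of $\prod G_j$. Indeed, the subgroup $\cc(G_j,e)$ is somewhere dense, hence dense. A neighborhood $N$ of $\prod K_j$ contains a neighborhood $\prod N_j$ with $N_j=G_j$ for all but finitely many $j$. Then $\cc(N,e)$ contains the somewhere dense set $\prod\cc(N_j,e)$.
\end{itemize}

\section{Lifting of multiplication}

In this section $p:X\to G$ is a tame covering mapping from a connected space onto a topological group, and $\te\in p^{-1}(e)$ is fixed. We say that \emph{the group structure lifts} if $X$ has a unique structure of topological group with identity $\te$ for which $p$ is a homomorphism, and this structure is abelian when $G$ is abelian.

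Only existence ever needs proof. Any two such multiplications are lifts of $(x,y)\mapsto p(x)p(y)$ that agree at $(\te,\te)$. When $G$ is abelian, the same is true of a multiplication and its opposite.

We need two lemmas on lifts. The first is standard.

\begin{lemma}
Let $F:Z\to G$ be a mapping and let $A\subset Z$ be compact. Every lift $f$ of $F|_A$ extends to a lift of $F$ on a neighborhood of $A$.
\end{lemma}

\begin{proof}
Write $A$ as a union of compact sets $A_1,\dots,A_n$ such that $f(A_i)$ lies in a slice $W_i$. The open set $O_{ij}=F^{-1}(p(W_i\cap W_j))$ contains $A_i\cap A_j$. For $i\ne j$ choose disjoint neighborhoods $Q_{ij}$ and $Q_{ji}$ of the disjoint compact sets $A_i\setminus O_{ij}$ and $A_j\setminus O_{ij}$. Put
\[
N_i=F^{-1}(p(W_i))\cap\bigcap_{j\ne i}(O_{ij}\cup Q_{ij}).
\]
Then $A_i\subset N_i$ and $N_i\cap N_j\subset O_{ij}$. Hence the lifts $(p|_{W_i})^{-1}\circ F$ on the sets $N_i$ agree on overlaps, and together they extend $f$.
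\end{proof}

\begin{lemma}
Let $C$ be a continuum, $Y$ a connected space, $c_0\in C$, $y_0\in Y$, and $F:C\times Y\to G$ a mapping. Suppose that $F(c_0,\cdot)$ has a lift $f$, and that $F(\cdot,y_0)$ has a lift taking $c_0$ to $f(y_0)$. Then $F$ has a lift $\Phi$ with $\Phi(c_0,\cdot)=f$.
\end{lemma}

\begin{proof}
Call $y\in Y$ \emph{good} if $F(\cdot,y)$ has a lift taking $c_0$ to $f(y)$. Such a lift is unique.

Fix an atlas with locally constant $\tau_{ij}$, and any $y\in Y$. Cover $C$ by compact sets $C_1,\dots,C_n$, with $c_0\in C_1$, such that $F(C_i\times\{y\})$ lies in a member $U_i$ of the atlas. By compactness, $y$ has a neighborhood $V$ such that $F(C_i\times V)\subset U_i$ and
\begin{equation}\label{trans}
\tau_{ij}(F(c,w))=\tau_{ij}(F(c,y))\qquad\text{for } c\in C_i\cap C_j,\ w\in V.
\end{equation}
We may also assume that $f(V)$ lies in one slice over $U_1$.

Suppose that $V$ contains a good point $v$, with corresponding lift $\varphi$. For $c\in C_i$ and $w\in V$, let $\Phi(c,w)$ be the point over $F(c,w)$ in that slice over $U_i$ which contains $\varphi(c)$. By \eqref{trans}, this does not depend on $i$. The slice depends locally constantly on $c\in C_i$. So $\Phi$ is continuous on each closed set $C_i\times V$, and hence on $C\times V$. Moreover, $\Phi(c_0,w)=f(w)$.

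Thus either no point of $V$ is good, or all are, and in the latter case their lifts form a continuous mapping on $C\times V$. Since $Y$ is connected and $y_0$ is good, the lemma follows.
\end{proof}

Put $X_0=\cc(X,\te)$.

\begin{lemma}
The set $X_0$ has the structure of an abstract group with identity $\te$, and its multiplication extends to a left action $(a,y)\mapsto ay$ of $X_0$ on $X$ by homeomorphisms. Moreover:
\begin{itemize}
\item[(a)] $p(ay)=p(a)p(y)$ for $a\in X_0$ and $y\in X$;
\item[(b)] the action is continuous on $C\times X$ for every continuum $C\ni\te$;
\item[(c)] for each $b\in X_0$ there is a mapping $R_b:X\to X$ with $R_b(a)=ab$ for all $a\in X_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\subset X$ be a continuum containing $\te$. Apply Lemma 2 to $F(c,y)=p(c)p(y)$ on $C\times X$, with $c_0=y_0=\te$ and $f=\mathrm{id}_X$. The inclusion of $C$ lifts $F(\cdot,\te)$. We obtain a lift $\Phi$ with $\Phi(\te,y)=y$ and, by uniqueness, $\Phi(c,\te)=c$. For $a\in C$, the mapping $L_a=\Phi(a,\cdot)$ is the only lift of $y\mapsto p(a)p(y)$ that takes $\te$ to $a$. So it does not depend on $C$. Setting $ay=L_a(y)$, we have (a) and (b).

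Next apply Lemma 2 to $(c,y)\mapsto p(c)p(a)^{-1}p(y)$, with $c_0=y_0=a$ and $f=\mathrm{id}_X$. Again the inclusion of $C$ is the lift required at $y_0$. Evaluating the resulting lift at $c=\te$, we get a lift $M$ of $y\mapsto p(a)^{-1}p(y)$ with $M(a)=\te$. The mappings $ML_a$ and $L_aM$ are lifts of $p$ with a fixed point, so both are the identity. Thus $L_a$ is a homeomorphism, and
\[
L_a(X_0)=\cc(X,a)=X_0 .
\]
Uniqueness of lifts gives $L_aL_b=L_{ab}$ and $M=L_{M(\te)}$. Therefore the mappings $L_a$ form a group, which we identify with $X_0$ by $L_a\mapsto L_a(\te)=a$.

The first paragraph, applied to the opposite group of $G$, gives for $b\in X_0$ a lift $R_b$ of $y\mapsto p(y)p(b)$ with $R_b(\te)=b$. On any continuum containing $\te$, the mappings $a\mapsto ab$ and $R_b$ lift the same mapping and agree at $\te$. This proves (c).
\end{proof}

The next proposition reduces the covering group theorem to a weak equicontinuity property of this action.

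\begin{proposition}
Suppose that the following condition holds.
\begin{itemize}
\item[(E)] For every $y\in X$ there are a set $T\subset X_0$ that is somewhere dense in $X$, a neighborhood $S$ of $y$, and an open set $W$ on which $p$ is injective, such that $TS\subset W$.
\end{itemize}
Then the group structure lifts.
\end{proposition}

\begin{proof}
\emph{Step 1. A local multiplication.} Fix $y\in X$ and take $T,S,W$ from (E). Passing to a subset, we may assume that $T$ is a dense subset of a nonempty open set $O$. Choose $t\in T$ and replace $T,O,W$ by $t^{-1}T,t^{-1}O,t^{-1}W$. Then $\te\in T$ and $y\in W$, and $p$ is still injective on $W$. Shrink the neighborhoods $O$ of $\te$ and $S$ of $y$ so that $p(O)p(S)\subset p(W)$, and replace $T$ by $T\cap O$. Define
\[
\theta:O\times S\to X,\qquad \theta(x,z)=(p|_W)^{-1}\bigl(p(x)p(z)\bigr).
\]
Then $\theta(t,z)=tz$ for $t\in T$ and $z\in S$. If $b\in S\cap X_0$, the mappings $\theta(\cdot,b)$ and $R_b$ agree on $T$, hence on $O$. Consequently,
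\begin{equation}\label{loc}
\theta(a,b)=ab\qquad\text{for } a\in O\cap X_0,\ b\in S\cap X_0.
\end{equation}

\emph{Step 2. All orbits of $X_0$ are dense.} The mapping $\theta(\cdot,y)$ is open and takes $\te$ to $y$. Its image lies in the closure of $Ty$. So every point $y\in X$ is interior to the closure of its own orbit. It follows that every closed $X_0$-invariant set is open. Since $X$ is connected, every orbit is dense. In particular, $X_0$ is dense.

\emph{Step 3. The multiplication extends to $X\times X$.} Let $x,y\in X$, and let $O,S,\theta$ be as in Step 1 for the point $y$. By Step 2 there is $c\in X_0$ with $cx\in O$. The mapping
\[
(x',z)\mapsto c^{-1}\theta(cx',z)
\]
is defined on the neighborhood $c^{-1}O\times S$ of $(x,y)$. By \eqref{loc}, it agrees there with the multiplication of $X_0$. As $X_0\times X_0$ is dense, these local mappings agree on overlaps. They define a continuous multiplication $\mu$ on $X$. By density, $\mu$ is associative, has identity $\te$, extends the action of $X_0$, and satisfies $p(\mu(x,y))=p(x)p(y)$.

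\emph{Step 4. Inverses.} Let $\sigma$ be a section of $p$ over a symmetric neighborhood $V$ of $e$, with $\sigma(e)=\te$. The mapping $v\mapsto\mu(\sigma(v),\sigma(v^{-1}))$ takes values in the discrete set $p^{-1}(e)$. After shrinking $V$ symmetrically, we may assume that it is constantly $\te$. So the points of $\sigma(V)$ are invertible, and inversion is continuous on $\sigma(V)$.

By Step 2, every point of $X$ has the form $c^{-1}\sigma(v)$ with $c\in X_0$ and $v\in V$. Hence $X$ is a group. Its multiplication is continuous and its inversion is continuous at $\te$, so it is a topological group.
\end{proof}

\section{Covering group theorem}

We begin with a case in which (E) follows from compactness.

\begin{lemma}
Let $p:X\to G$ be a tame covering mapping from a connected space onto a topological group. If $X$ has a core at $\te\in p^{-1}(e)$, then the group structure lifts.
\end{lemma}

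\begin{proof}
Let $C$ be the core, and let $y\in X$. By Lemma 3, the mapping $(c,y)\mapsto cy$ is a lift of $(x,z)\mapsto p(x)p(z)$ on the compact set $C\times\{y\}$. By Lemma 1, it extends to a lift $\theta$ on a neighborhood $N\times S$ of this set. Shrinking $S$, we may assume that $\theta(\te,z)=z$ for $z\in S$. Uniqueness of lifts on the continua in $N$ that contain $\te$ gives
\[
\theta(a,z)=az\qquad\text{for } a\in A:=\cc(N,\te),\ z\in S.
\]
The set $A$ is somewhere dense, so some $a_0\in A$ is interior to $\overline A$. Choose a slice $W$ containing $\theta(a_0,y)$, and neighborhoods $O\subset N$ of $a_0$ and $S'\subset S$ of $y$ with $\theta(O\times S')\subset W$. Then $T=A\cap O$ is somewhere dense and $TS'\subset W$. Thus (E) holds.
\end{proof}

We now come to the main theorem.

\begin{theorem}
Let $p:X\to G$ be a finite-sheeted covering mapping from a connected space onto a topological group. Suppose that one of the following conditions holds:
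\begin{itemize}
\item[(A)] $G$ is continuum-connected, feathered and Baire (for instance, continuum-connected and \v Cech-complete);
\item[(B)] $G$ has a core at $e$.
\end{itemize}
Then for each $\te\in p^{-1}(e)$ there is exactly one structure of topological group on $X$ with identity $\te$ for which $p$ is a homomorphism. If $G$ is abelian, so is $X$.
\end{theorem}

\begin{proof}
Suppose first that (B) holds, and let $K$ be the core. By (F1) and (F2), the component $C$ of $\te$ in $p^{-1}(K)$ is a continuum, and $p^{-1}(K)\setminus C$ is compact. We show that $C$ is a core of $X$.

Given a neighborhood $N$ of $C$, choose disjoint neighborhoods $N'\subset N$ of $C$ and $N''$ of $p^{-1}(K)\setminus C$. Since $p$ is closed, $K$ has a neighborhood $M$ with $p^{-1}(M)\subset N'\cup N''$. If $Q\subset M$ is a continuum containing $e$, then the component of $\te$ in $p^{-1}(Q)$ is a continuum which lies in $N'$ and is mapped onto $Q$. Hence $p(\cc(N,\te))\supset\cc(M,e)$, and $\cc(N,\te)$ is somewhere dense by (F3). So Lemma 4 applies.

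Now suppose that (A) holds. The proof has three steps.

\emph{Step 1. We may assume that the deck transformations act transitively on the fibers.} Let $k$ be the degree of $p$, and let $P\subset X^k$ be the space of all $k$-tuples that enumerate a fiber of $p$. The natural projection $P\to G$ and the first coordinate projection $P\to X$ are finite-sheeted coverings. Let $Y$ be the component in $P$ of a tuple $y_0$ beginning with $\te$. By (F2), the projections restrict to finite-sheeted coverings $q:Y\to G$ and $\pi:Y\to X$, with $q=p\circ\pi$. Two points of a fiber of $q$ differ by a permutation of coordinates, and this permutation preserves $Y$. Thus $q$ has the stated transitivity property.

Suppose that the theorem is known for $q$, so that $Y$ is a topological group with identity $y_0$. The discrete normal subgroup $\ker q$ of the connected group $Y$ is central. For $d\in\ker q$, the mappings $y\mapsto\pi(yd)$ and $\pi$ are lifts of $q$, so they agree either everywhere or nowhere. The elements $d$ for which they agree form a central subgroup $\Delta$, and the fibers of $\pi$ are the cosets of $\Delta$. Since $\pi$ is open and surjective, it identifies $X$ with the topological group $Y/\Delta$. This proves the theorem for $p$.

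\emph{Step 2. The action of $X_0$ on $X$ is separately continuous.} Since $G$ is continuum-connected, (F1) and (F2) give $p(X_0)=G$. Let $\gamma$ be a deck transformation and let $y\in X$. On each continuum containing $\te$, the mappings $a\mapsto\gamma(ay)$ and $a\mapsto a\gamma(y)$ lift the same mapping and agree at $\te$. So $\gamma$ commutes with the action.

By Step 1, each $y\in X$ has the form $\gamma(b)$ with $b\in X_0$. Then $ay=\gamma(R_b(a))$, which depends continuously on $a\in X_0$.

\emph{Step 3. Condition \textup{(E)} holds.} Let $y\in X$ and $g=p(y)$. Take an evenly covered neighborhood $U$ of $g$ with slices $W_1,\dots,W_k$, and a section $\sigma$ over $U$ with $\sigma(g)=y$. Choose a neighborhood $V$ of $e$ with $VVg\subset U$, and put $B=X_0\cap p^{-1}(V)$. Since $p(B)=V$ and $G$ is Baire, $B$ is nonmeager in $X$ by (F3). For $a\in B$ define
\[
\varphi_a:V\to\{1,\dots,k\}\qquad\text{by}\qquad a\,\sigma(vg)\in W_{\varphi_a(v)}.
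\]
By Step 2, $\varphi_a(v)$ is continuous in each of the variables $a$ and $v$.

By (G1), there is a compact subgroup $K\subset V$ with a base of neighborhoods $N_1,N_2,\ldots$, all contained in $V$. By (G2), there is a surjective mapping $h:\{0,1\}^I\to K$. The function $\psi_a=\varphi_a\circ h$ is continuous and finite-valued, so it depends on finitely many coordinates. Let $J(a)$ be the set of those $i\in I$ for which $\psi_a$ separates some two points differing only in the $i$th coordinate. Then $J(a)$ is finite, and $\psi_a$ depends only on the coordinates in $J(a)$.

For some $m$ the set $B_m=\{a\in B:|J(a)|=m\}$ is nonmeager. By the Banach category theorem, there is $a_0\in B_m$ all of whose neighborhoods meet $B_m$ in a nonmeager set. Let $\Xi$ be the finite set of points of the cube that vanish outside $J(a_0)$. Choose a neighborhood $O$ of $a_0$ such that $\psi_a=\psi_{a_0}$ on $\Xi$ for all $a\in B\cap O$. For such $a$ we have $J(a)\supset J(a_0)$. If also $a\in B_m$, then $J(a)=J(a_0)$, and therefore $\psi_a=\psi_{a_0}$ on the whole cube.

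Thus for every $a$ in the nonmeager set $B_m\cap O$, the open set on which $\varphi_a=\varphi_{a_0}$ contains $K$, and hence contains some $N_n$. So there is $n$ for which
\[
T=\{a\in B:\varphi_a=\varphi_{a_0}\text{ on }N_n\}
\]
is nonmeager, and in particular somewhere dense. Put
\[
j=\varphi_{a_0}(e),\qquad V'=\{v\in N_n:\varphi_{a_0}(v)=j\},\qquad S=\sigma(V'g).
\]
Then $S$ is a neighborhood of $y$ and $TS\subset W_j$. This is (E), and the Proposition completes the proof.
\end{proof}

\begin{example}
By (C1)--(C3), condition (B) holds for every product of connected groups each of which is pro-Lie or locally compactly connected. Hence Theorem 1 contains \cite[Theorem 1]{GG} and the finite-sheeted cases of both theorems of \cite{EM2}.
\end{example}

\begin{example}
Condition (A) allows very general local structure. Let $H$ be any completely metrizable abelian group. Let $E$ be the real Banach space of families indexed by the set $H$ and vanishing at infinity, with unit vectors $\delta_h$. The pairs $(-h,\delta_h)$ generate a discrete subgroup of $H\times E$. The quotient group $G$ is completely metrizable and locally isomorphic to $H\times E$. It is path connected, because $(h,0)$ and $(0,\delta_h)$ have the same image. So $G$ satisfies (A). For $H=\Z^{\mathbb N}$ it is neither locally compact nor locally connected.
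\end{example}

Lemma 4 also applies when the number of sheets is infinite.

\begin{theorem}
Let $p:X\to G$ be a covering mapping from a connected space onto a topological group. The conclusion of Theorem 1 holds in each of the following cases:
\begin{itemize}
\item[(a)] $p$ is an overlay and $G$ is a pro-Lie group;
\item[(b)] $p$ is tame and $\{e\}$ is a core of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (b), $\{\te\}$ is a core of $X$ because $p$ is a local homeomorphism, and Lemma 4 applies.

In case (a), identify the space $G$ with $K\times\R^I$ by (G3), and put $X'=p^{-1}(K\times\{0\})$. Coverings have the homotopy lifting property and unique path lifting \cite[Chapter 2, \S2]{Sp}. Hence lifting the segments $t\mapsto(g,tv)$, $0\le t\le1$, gives a homeomorphism of $X'\times\R^I$ onto $X$. So $X'$ is connected, and $X'\to K$ is an overlay.

A connected space overlaying a compact group admits a structure of topological group (\cite{EM1}, \cite[Corollary 7.4]{Dy}). Thus $X'$ is homeomorphic to a connected locally compact group. By (G3), $X$ is homeomorphic to the product of a continuum and a power of $\R$. By (C2) it has a core at $\te$, and Lemma 4 applies.
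\end{proof}

Part (a) extends the first theorem of \cite{EM2}, using the compact case as an input. Part (b) extends the second, since locally compactly connected groups are locally connected and so all their coverings are tame.

\section{Covering mappings onto abelian groups}

Abelian groups are written additively in this section. For a compact connected abelian group $G$, the character group is $k$-divisible precisely when $g\mapsto kg$ is an automorphism of $G$. So the following consequence of Theorem 1 generalizes \cite[Theorem 2]{GG}.

\begin{corollary}
Let $G$ be an abelian group satisfying \textup{(A)} or \textup{(B)}, and let $k\ge2$. If $g\mapsto kg$ is a topological automorphism of $G$, then there is no $k$-sheeted covering mapping from a connected space onto $G$.
\end{corollary}

\begin{proof}
By Theorem 1, such a mapping $p:X\to G$ would be a homomorphism of abelian groups with kernel of order $k$. Then $kx=j(p(x))$ for a continuous homomorphism $j:G\to X$, and $p(j(g))=kg$. The mapping $x\mapsto j(p(x)/k)$ is a lift of $p$ that fixes $\te$. So it is the identity and $p$ is injective, a contradiction.
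\end{proof}

We turn to Bogatyi's conjecture. Let $\Z_2$ be the group of $2$-adic integers, and let
\[
\Sigma=(\R\times\Z_2)/\{(j,-j):j\in\Z\}
\]
be the dyadic solenoid, a compact connected metrizable group. Write $[t,z]$ for the class of $(t,z)$. The line $\Lambda=\{[t,0]:t\in\R\}$ is a dense subgroup. It contains the points $[0,2^n]=[2^n,0]$, and these tend to $0$.

Fix an invariant metric $d$ on $\Sigma$. Let $c_0(\Sigma)$ be the group of sequences $x=(x_n)_{n\ge1}$ in $\Sigma$ that tend to $0$, with the metric $\sup_n d(x_n,y_n)$. It is a Polish abelian group. Let $\Lambda^n$ be the subgroup of sequences with entries in $\Lambda$ that vanish after the $n$th place, and put $H_0=\bigcup_n\Lambda^n$. Each $\Lambda^n$ is a continuous image of $\R^n$, so $H_0$ is path connected and $\sigma$-compact. It is dense in $c_0(\Sigma)$, which is therefore connected.

\begin{theorem}
Let $k\ge2$, and let $H$ be any group with $H_0\subset H\subset c_0(\Sigma)$. There is a $k$-sheeted overlay $p:X\to H$ with $X$ connected such that no structure of topological group on $X$ makes $p$ a homomorphism.
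\end{theorem}

\begin{proof}
The set $[-\frac14,\frac14]\times\Z_2$ is mapped homeomorphically onto a compact set $A\subset\Sigma$ which has $0$ in its interior. By the Tietze theorem, there are mappings $h_n:\Sigma\to\R$ such that, for $|t|\le\frac14$,
\[
h_n([t,z])=\begin{cases}0,& z\in2^{n+2}\Z_2,\\ 1,& z\notin2^{n+2}\Z_2.\end{cases}
\]
Put
\[
f(x)=\prod_{n=1}^{\infty}\exp\bigl(2\pi i\,h_n(x_n)\bigr),\qquad x\in H.
\]
Each point of $H$ has a neighborhood on which, from some index on, all coordinates lie in $A$. The corresponding factors equal $1$. So the product is locally finite, and $f:H\to\mathbb S^1$ is continuous. Define
\[
X=\{(x,w)\in H\times\mathbb S^1:w^k=f(x)\},\qquad p(x,w)=x.
\]
Then $p$ is a pull-back of the overlay $w\mapsto w^k$ of the circle, so it is a $k$-sheeted overlay. Multiplication of the second coordinate by $\omega=\exp(2\pi i/k)$ is a deck transformation $\gamma$.

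Since $h_n(0)=0$, we can define a function $s:H_0\to X$ by
\[
s(x)=\Bigl(x,\ \exp\Bigl(\frac{2\pi i}{k}\sum_n h_n(x_n)\Bigr)\Bigr).
\]
It is a continuous section over each $\Lambda^n$. Let $u_n\in\Lambda^n$ have $[0,2^n]$ in the $n$th place and zeros elsewhere. Then $u_n\to0$ and $2u_n\to0$, while $h_n([0,2^n])=h_n([0,2^{n+1}])=1$. Therefore
\begin{equation}\label{lim}
s(u_n)\to(0,\omega),\qquad s(2u_n)\to(0,\omega).
\end{equation}

The set $s(H_0)$ is connected, being an increasing union of the connected sets $s(\Lambda^n)$. By \eqref{lim}, its closure meets $\gamma s(H_0)$. Hence
\[
p^{-1}(H_0)=\bigcup_{j=0}^{k-1}\gamma^js(H_0)
\]
is connected. This set is dense because $p$ is open, so $X$ is connected.

Suppose that $X$ is a topological group and $p$ is a homomorphism. Transporting the structure by a power of $\gamma$, we may assume that the identity is $s(0)=(0,1)$. On the connected space $\Lambda^n\times\Lambda^n$, both $s(x)s(y)$ and $s(x+y)$ are lifts of $x+y$, and they agree at $(0,0)$. Hence $s(u_n)s(u_n)=s(2u_n)$. Passing to the limit by \eqref{lim}, we find that $(0,\omega)$ is an idempotent of the group $X$. Then $(0,\omega)=(0,1)$, which is false for $k\ge2$.
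\end{proof}

\begin{remark}
The case $H=c_0(\Sigma)$ shows that ``continuum-connected'' cannot be weakened to ``connected'' in (A), even for Polish abelian groups. The case $H=H_0$ shows that the Baire property cannot be omitted, even for path connected metrizable groups. Moreover, doubling is a topological automorphism of $\Sigma$, hence of $c_0(\Sigma)$. So the Corollary, too, fails for connected Polish groups.
\end{remark}

It remains to show that the number of sheets in Theorem 1 must be finite. Let $c_0$ be the Banach space of real null sequences $v=(v_n)_{n\ge0}$, and let $D$ be its discrete subgroup of integer sequences. The Polish abelian group $(c_0/D)\times\Sigma$ is continuum-connected and has the core $\{0\}\times\Sigma$. It therefore satisfies both (A) and (B). The construction below uses the classical comparison of the orbits of the dyadic odometer with those of finite changes of digits.

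\begin{theorem}
There is an infinite-sheeted overlay $p:X\to(c_0/D)\times\Sigma$ with $X$ connected such that no structure of topological group on $X$ makes $p$ a homomorphism.
\end{theorem}

\begin{proof}
Let $\rho:\R\times\Z_2\to\Sigma$ be the quotient mapping. For $z=\sum_{n\ge0}z_n2^n$ with digits $z_n\in\{0,1\}$, put
\[
A_n(t,z)=\bigl(t-(1-2z_n)2^n,\ z+(1-2z_n)2^n\bigr).
\]
Thus $A_n$ changes the $n$th digit of $z$ and no other, and $\rho\circ A_n=\rho$. The $A_n$ are commuting involutive homeomorphisms. For $m\in D$ let $A^m=\prod_nA_n^{m_n}$, which is a finite product. The group $D$ acts on $c_0\times(\R\times\Z_2)$ by $m(v,\xi)=(v+m,A^m\xi)$. Let $X$ be the orbit space, and let $p$ be induced by $(v,\xi)\mapsto(v+D,\rho(\xi))$.

\emph{Step 1. The mapping $p$ is an overlay.} Consider data of the following kind:
\begin{itemize}
\item a vector $v\in c_0$ with $\|v\|\le\frac12$, and the open ball $B$ of radius $\frac18$ about $v$;
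\item an integer $r\ge0$ such that $|v_n|\le\frac14$ for $n\ge r$;
\item a set $P=I\times(z+2^r\Z_2)$, where $I$ is an open interval of length $\frac12$.
\end{itemize}
The images $U$ of the sets $B\times P$ form an open cover of the base. Put $P_j=P+(j,-j)$ for $j\in\Z$. Each point of $p^{-1}(U)$ has exactly one representative in $B\times\bigcup_jP_j$. So the images $W_j$ of the sets $B\times P_j$ partition $p^{-1}(U)$ into slices, and $p$ is an infinite-sheeted covering.

Let primed letters denote other such data, and assume that $U\cap U'\ne\emptyset$. There is exactly one $m\in D$ for which $B+m$ meets $B'$. It satisfies $\|v+m-v'\|<\frac14$. For $n\ge r$ this gives $|m_n|<\frac14+\frac14+\frac12$, so $m_n=0$. Hence $A^m$ involves only digits that are constant on $P_j$, and it maps $P_j$ onto some $P_l$.

The slice $W_j$ meets $W_i'$ exactly when $P_l$ meets $P'_i$. Since $I$ and $I'$ have length $\frac12$, this happens for at most one $i$. Thus $p$ is an overlay.

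\emph{Step 2. The space $X$ is connected.} The translates under $D$ of the connected set $c_0\times\R\times\{0\}$ fill the dense set $c_0\times\R\times\{0,1,2,\dots\}$. So its image in $X$ is connected and dense.

\emph{Step 3. There is no group structure.} For $z\in\Z_2$ let
\[
X_z=p^{-1}\bigl((c_0/D)\times\{[0,z]\}\bigr).
\]
The second coordinate identifies the discrete fiber $\rho^{-1}([0,z])$ with the set $z+\Z$. The components of $X_z$ correspond to the orbits in $z+\Z$ of the group of finite changes of digits.

For $z=0$ there are two orbits, the nonnegative and the negative integers. If $z\notin\Z$, every element of $z+\Z$ has infinitely many digits $0$. Adding $1$ then changes only finitely many digits, so there is one orbit. Thus $X_0$ is disconnected, while $X_z$ is connected for $z\notin\Z$. If $p$ were a homomorphism of topological groups, all the sets $X_z$ would be cosets of one subgroup, and hence homeomorphic. This is a contradiction.
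\end{proof}

Theorems 3 and 4 leave one hypothesis of Theorem 1 whose necessity we have not decided.

\begin{question}
Can the word ``feathered'' be omitted from condition \textup{(A)}?
\end{question}

\end{document}
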